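\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Four-manifolds of bounded geometry\\ without zero in the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a complete Riemannian $4$-manifold of bounded geometry whose Hodge Laplacian is invertible in every degree. This answers the zero-in-the-spectrum question for manifolds of bounded geometry in dimension four; the examples of Farber and Weinberger begin in dimension six. Our manifold is a regular covering of a closed hypersurface of $\IR^5$, and its $L^p$-cohomology vanishes for all $1<p<\infty$ at once.

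For every $n\ge 4$ we determine all quasi-isometry types of $n$-manifolds of bounded geometry without zero in the spectrum, and all groups that occur as their cocompact deck groups. The only obstructions lie in degrees zero and one.

We also show that a simply connected example in dimension four would have to be contractible.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with a theorem of Farber and Weinberger.

\begin{thm*}[\cite{FW}]
For every $n\ge 6$ there is a closed Riemannian $n$-manifold whose universal covering $M$ satisfies $0\notin\spec(M)$.
\end{thm*}

Here $\spec(M)$ is the spectrum of the Hodge Laplacian on square-integrable forms of all degrees. The \emph{zero-in-the-spectrum question} goes back to Gromov \cite{Gr1} and was formulated by Lott \cite{Lo}. It asks whether $0\in\spec(M)$ for all complete Riemannian manifolds, or at least for those of bounded geometry, or for coverings of closed manifolds. The answer is positive for complete surfaces and, by geometrization, for universal coverings of closed $3$-manifolds; see \cite{Lo} and \cite[Chapter~12]{Lu}. We know of no counterexample of dimension less than six in the literature.

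In this article we answer the question for manifolds of bounded geometry in dimension four. We write $H^k_p(M)$ for unreduced $L^p$-cohomology, so that $0\notin\spec(M)$ if and only if $H^k_2(M)=0$ for all $k$. Let $F_2$ be the free group of rank two.

\begin{mainthm}\label{thmA}
For every $n\ge 4$ there is a closed hypersurface of $\IR^{n+1}$ with a connected regular covering $M$, with deck group $F_2\times F_2$, such that
\[H^k_p(M)=0\qquad\text{for all } k \text{ and all } 1<p<\infty .\]
In particular, $M$ has bounded geometry and $0\notin\spec(M)$.
\end{mainthm}

The hypersurface can be written down. One may take the boundary of a regular neighbourhood of the $2$-complex of the presentation
\begin{equation}\label{eq:pres}
\big\langle\, a,b,x,y,t \ \big|\ [a,x]\,t,\ [a,y]\,t^{-1},\ [b,x]\,t^{-1},\ [b,y]\,t \,\big\rangle ,
\end{equation}
and the covering belongs to the normal closure of $t$.

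Our second result describes the large scale geometry of all examples. For a graph $G$ let $G_r$ be the $2$-complex obtained by attaching a disc along every non-constant closed edge path of length at most $r$.

\begin{mainthm}\label{thmB}
Let $n\ge 4$ and let $G$ be a connected graph of bounded degree. The following are equivalent:
\begin{enumerate}
\item $G$ is quasi-isometric to a connected $n$-manifold $M$ of bounded geometry with $0\notin\spec(M)$.
\item $G$ is non-amenable, and for some $r$ every square-summable $1$-cycle of $G$ is the boundary of a square-summable $2$-chain of $G_r$.
\end{enumerate}
If these conditions hold for a Cayley graph of a finitely generated group $\Gamma$, then $M$ can be chosen to be a regular $\Gamma$-covering of a closed manifold.
\end{mainthm}

For a finitely presented group the second condition says that $H_j(\Gamma;\ell^2\Gamma)=0$ for $j=0,1$. This should be compared with the theorem of Higson, Roe and Schick \cite{HRS}: if these groups vanish for $j=0,1,2$, then $\Gamma$ is the fundamental group of an example as in the theorem of Farber and Weinberger, in any dimension $n\ge 6$. Passing from universal to regular coverings removes the condition in degree two and lowers the dimension by two.

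Our method also applies to universal coverings, where it extends the theorem of Farber and Weinberger to all exponents simultaneously.

\begin{mainthm}\label{thmC}
Let $q\ge 2$ and $n\ge 2q+2$. There is a closed $n$-manifold with fundamental group $(F_2)^{q+1}$ whose universal covering $M$ is $(q-1)$-connected and satisfies $H^k_p(M)=0$ for all $k$ and all $1<p<\infty$.
\end{mainthm}

We now outline the proofs. As in \cite{FW,HRS}, we first build an acyclic complex by wedging on spheres and attaching cells, and then take the boundary of a thickening. In those papers the attaching maps come from approximating a basis of a module over an operator algebra. This gives three-dimensional complexes and is tied to one norm. We take the attaching maps directly from the combinatorial Hodge operators, by the familiar device of rolling a chain complex up into two degrees. These operators are integer matrices of finite propagation, so nothing has to be approximated and no group action is needed. In the lowest case we attach a circle at every vertex of a graph and one disc for every edge. The resulting complex is two-dimensional, so it has a thickening of dimension five. Without a group action we thicken uniformly, by using a finite colouring to immerse the complex into a finite one.

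The four-dimensional examples are not simply connected. The last theorem shows that this is close to unavoidable.

\begin{mainthm}\label{thmD}
Let $M$ be a connected $4$-manifold of bounded geometry with $H_1(M;\IZ)=0$ and $0\notin\spec(M)$. Then $M$ has the integral homology of a point. In particular, zero lies in the spectrum of every simply connected, non-contractible $4$-manifold of bounded geometry.
\end{mainthm}

We do not decide the question for contractible $4$-manifolds, and we say nothing about Gromov's conjecture for universal coverings of closed aspherical manifolds.

\section{Bounded geometry and $\ell^p$-homology}

This section fixes the notation and collects the standard comparison results. It ends with the one analytic estimate that we need. Throughout, $1<p<\infty$, the conjugate exponent is $p'$, and all (co-)homology is unreduced.

\subsection{Bounded complexes}

\begin{defn}
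A simplicial complex is \emph{bounded} if the degrees of its vertices are bounded. A $2$-complex whose discs are attached along edge paths is \emph{bounded} if these paths have bounded length and every vertex meets a bounded number of cells.
\end{defn}

A bounded $2$-complex can be subdivided, with a bounded number of simplices in each cell, into a bounded simplicial complex. We will also use CW-complexes with a free cocompact action of a group. These are equivariantly homotopy equivalent to bounded simplicial complexes of the same dimension.

For such a complex $Y$ let $C_j(Y)$ be the space of $p$-summable cellular $j$-chains. A linear map between such spaces is \emph{controlled} if its matrix has bounded entries and a bounded number of non-zero entries in each row and column. Controlled maps are bounded for every $p$. The boundary operator $\partial$ and its transpose $\delta$ are controlled, and we put
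\[\Delta_j=\partial\delta+\delta\partial\colon C_j(Y)\to C_j(Y).\]
We denote the homology of $\partial$ by $H_\ast(Y;\ell^p)$ and that of $\delta$ by $H^\ast(Y;\ell^p)$. We call $Y$ \emph{$\ell^p$-acyclic} if $H_\ast(Y;\ell^p)=0$ in all degrees, including degree zero.

We use the following standard facts; compare \cite[\S 8]{Gr2}.
\begin{itemize}
\item[(F1)] $H^\ast(Y;\ell^p)=0$ if and only if $Y$ is $\ell^{p'}$-acyclic. Indeed, a complex of Banach spaces is exact if and only if its dual is.
\item[(F2)] The groups are invariant under bounded subdivision, and under homotopy equivalences given by Lipschitz maps and Lipschitz homotopies. Indeed, simplicial approximation gives controlled chain equivalences.
\item[(F3)] If $N$ is an oriented $m$-manifold with a bounded combinatorial triangulation, then $H_j(N,\partial N;\ell^p)\cong H^{m-j}(N;\ell^p)$. This follows from the dual cell decomposition and subdivision.
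\end{itemize}

\subsection{Manifolds}

A Riemannian manifold has \emph{bounded geometry} if its injectivity radius is positive and all covariant derivatives of its curvature tensor are bounded. Its $L^p$-cohomology $H^\ast_p$ is the cohomology of the complex of forms $\omega$ with $\omega,d\omega\in L^p$.

\begin{thm}[\cite{At,Bo} and \cite{GKS}; see also \cite{Do1}]\label{thm:deRham}
A manifold $M$ of bounded geometry has a smooth triangulation $X$ that is bounded and bi-Lipschitz to $M$. For any such triangulation, $H^\ast_p(M)\cong H^\ast(X;\ell^p)$.
\end{thm}

On a complete manifold the Hodge Laplacian is the Laplacian of the Hilbert complex of $L^2$-forms. It is therefore invertible exactly if this complex is exact, that is, if $H_2^\ast(M)=0$; see \cite{Lo}.

\subsection{Products of non-amenable graphs}

A connected graph of bounded degree is non-amenable if and only if $\Delta_0$ is invertible on $\ell^2$ \cite{Do2}. Equivalently, $\partial\colon C_1\to C_0$ is surjective for $p=2$.

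\begin{lem}\label{lem:product}
Let $Y=G_1\times\dots\times G_m$ be a product of non-amenable graphs of bounded degree, with its cubical cell structure. Then $\Delta_j$ is invertible on $C_j(Y)$ for all $j<m$ and all $1<p<\infty$.
\end{lem}

\begin{proof}
Consider a single factor first. The semigroup $e^{-t\Delta_0}$ is symmetric and Markov, so it is contractive on $\ell^1$ and on $\ell^\infty$. On $\ell^2$ its norm decays exponentially. By interpolation there is a $c=c(p)>0$ with $\|e^{-t\Delta_0}\|_p\le e^{-ct}$. On edges we have $\Delta_1=\delta\partial$, and hence
\[e^{-t\Delta_1}=1-\delta\Big(\int_0^t e^{-s\Delta_0}\,ds\Big)\partial .\]
This is bounded on $\ell^p$ uniformly in $t\ge 0$.

The Laplacian of $Y$ is the sum of the commuting Laplacians of the factors. So on the cubes of a fixed type, $e^{-t\Delta_j}$ is a product of $m$ of the above operators, each acting in one variable. If $j<m$, at least one of them acts on vertices. Thus $\|e^{-t\Delta_j}\|_p$ decays exponentially, and $\int_0^\infty e^{-t\Delta_j}\,dt$ is an inverse of $\Delta_j$.
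\end{proof}

\section{Acyclic complexes of small dimension}

In this section we start from a complex whose Laplacians are invertible up to degree $q$ and produce an $\ell^p$-acyclic complex of dimension $q+1$. We treat the algebra first.

\subsection{Rolling up the chain complex}

Fix a complex $Y$ and an integer $q\ge 1$. Put $Z_q=\ker(\partial\colon C_q\to C_{q-1})$ and
\[E=C_q\oplus C_{q-2}\oplus\cdots,\qquad F=C_{q-1}\oplus C_{q-3}\oplus\cdots .\]
We define a controlled map $D\colon E\to Z_q\oplus F$ with integer entries by
\begin{equation}\label{eq:D}
D(c_q,c_{q-2},\dots)=\big(\partial\delta c_q\,;\ \partial c_q+\delta c_{q-2},\ \partial c_{q-2}+\delta c_{q-4},\ \dots\big).
\end{equation}
For $q=1$ this is simply $D(c)=(\partial\delta c;\partial c)$.

\begin{lem}\label{lem:roll}
If $\Delta_0,\dots,\Delta_q$ are invertible on $\ell^p$, then $D$ is an isomorphism.
\end{lem}

\begin{proof}
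Let $j\le q$. The operators $\partial\delta$ and $\delta\partial$ on $C_j$ commute with $\Delta_j$, their sum is $\Delta_j$, and both of their products vanish. Hence $P_j=\partial\delta\Delta_j^{-1}$ and $Q_j=\delta\partial\Delta_j^{-1}$ are complementary idempotents. The map $\partial$ vanishes on $\im P_j$, the map $\delta$ vanishes on $\im Q_j$, and $Q_0=0$. If $\partial c=0$, then $Q_jc=\Delta_j^{-1}\delta\partial c=0$. So $Z_q=\im P_q$.

For $1\le j\le q$ the maps
\[\partial\colon \im Q_j\to\im P_{j-1}\qquad\text{and}\qquad\delta\colon\im P_{j-1}\to\im Q_j\]
are isomorphisms, because both composites are restrictions of the Laplacians. For the same reason $\partial\delta$ is an automorphism of $\im P_q$.

Now split every summand of $E$ and of $F$ as $\im P_j\oplus\im Q_j$. Then $D$ is the direct sum of $\partial\delta$ on $\im P_q$, of $\partial$ on $\im Q_q,\im Q_{q-2},\dots$, and of $\delta$ on $\im P_{q-2},\im P_{q-4},\dots$. Each summand of $Z_q\oplus F$ other than $\im Q_0=0$ is the target of exactly one of these isomorphisms.
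\end{proof}

\subsection{Geometric realization}

\begin{prop}\label{prop:two}
Let $Y$ be a connected bounded $2$-complex with $1$-skeleton $G$. There is a bounded $2$-complex $K$, containing $G$ and quasi-isometric to it, that is $\ell^p$-acyclic for every $p$ for which $\Delta_0$ and $\Delta_1$ of $Y$ are invertible. If a group acts freely and cocompactly on $Y$, then it does so on $K$.
\end{prop}

\begin{proof}
Attach a circle $t_v$ at every vertex $v$ of $G$. The $\ell^p$-cycles of the new graph form the space $Z_1\oplus C_0$, where we identify $t_v$ with $v$.

Let $e$ be an edge of $G$ from $v$ to $w$. The chain $\partial\delta e$ is an integral combination, of bounded size, of the boundaries of the discs that run over $e$. We can therefore choose a non-constant closed edge path $\gamma_e$ based at $v$, of bounded length, whose chain is
\[\partial\delta e+t_w-t_v .\]
To do so, concatenate these boundaries and the two circles, joining them to $v$ along $e$ where necessary. If a group acts, we make one choice for each orbit of edges.

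Let $K$ be obtained from the new graph by attaching one disc along every $\gamma_e$. The discs of $Y$ are not part of $K$. The boundary map of $K$ in degree two is the map $D\colon C_1\to Z_1\oplus C_0$. So $H_1(K;\ell^p)$ and $H_2(K;\ell^p)$ vanish by Lemma~\ref{lem:roll}. The group $H_0(K;\ell^p)$ vanishes because $\Delta_0=\partial\delta$ is surjective.
\end{proof}

\begin{prop}\label{prop:higher}
Let $q\ge 2$, and let $\Gamma$ act freely and cocompactly on a $(q-1)$-connected CW-complex $Y$. There is a $(q-1)$-connected, free, cocompact $\Gamma$-complex $K$ of dimension $q+1$ that is $\ell^p$-acyclic for every $p$ for which $\Delta_0,\dots,\Delta_q$ of $Y$ are invertible.
\end{prop}

\begin{proof}
To the $q$-skeleton of $Y$ we wedge, equivariantly, one $q$-sphere for every cell of $Y$ of dimension $q-1,q-3,\dots$. The result $Y'$ is $(q-1)$-connected, and its $\ell^p$-cycles of degree $q$ form the space $Z_q\oplus F$.

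For a cell $\sigma$ of $Y$ of dimension $q,q-2,\dots$, the chain $D\sigma$ is a finite integral $q$-cycle of $Y'$. By the Hurewicz theorem it is represented by a map $S^q\to Y'$. We choose these maps equivariantly and attach $(q+1)$-cells along them. The top boundary map of the resulting complex $K$ is $D$. So Lemma~\ref{lem:roll} gives acyclicity in degrees $q$ and $q+1$. In degrees $j<q$ every cycle $z$ is the boundary of $\delta\Delta_j^{-1}z$.
\end{proof}

\subsection{An explicit complex}

For the group $F_2\times F_2$ there is a smaller complex than the one from Proposition~\ref{prop:two}.

\begin{example}\label{ex:explicit}
Let $T$ be the Cayley tree of $F_2=\langle a,b\rangle$. We write a $1$-chain as a pair $(u,v)$ of functions on $F_2$, recording its values on the $a$-edges and on the $b$-edges. With $R_a,R_b$ the right translations, we have
\[\partial(u,v)=(R_a-1)u+(R_b-1)v .\]
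Put $A(u,v)=u-v$ and $L=2-R_a-R_b$. The semigroup $e^{-tL}$ is contractive on $\ell^1$ and $\ell^\infty$. It decays exponentially on $\ell^2$, because $L+L^\ast=\Delta_0$. As in Lemma~\ref{lem:product} it follows that $L$ is invertible on $\ell^p$. Since
\[\partial(u,v)=(R_a-1)A(u,v)-Lv,\]
the map $(\partial,A)\colon C_1(T)\to C_0(T)\oplus C_0(T)$ is an isomorphism.

Use this isomorphism in both variables of $T\times T$. We see that $H_j(T\times T;\ell^p)=0$ for $j=0,1$, and that $A\otimes A$ maps the space of $2$-cycles isomorphically onto $C_0(T\times T)$.

Now let $K$ be the $F_2\times F_2$-covering of the presentation complex of \eqref{eq:pres}. Its chain complex is that of $T\times T$ with an additional summand $C_0(T\times T)$ in degree one, spanned by the lifts of $t$. The signs in \eqref{eq:pres} say that the boundary map in degree two is $(\partial,A\otimes A)$. Hence $K$ is $\ell^p$-acyclic for all $1<p<\infty$.
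\end{example}

\section{Thickenings of bounded geometry}

We now pass from complexes to manifolds. For a cocompact action this is the usual regular neighbourhood construction. We give a version that needs no group.

\begin{prop}\label{prop:thick}
Let $K$ be a connected bounded simplicial complex of dimension $k\ge 2$, and let $n\ge 2k$. There is a connected oriented $n$-manifold $M$ of bounded geometry with the following properties.
\begin{enumerate}
\item There is an $(n-k)$-connected map $M\to K$ that is a quasi-isometry.
\item If $K$ is $\ell^p$-acyclic and $\ell^{p'}$-acyclic, then $H^\ast_p(M)=0$.
\item If $\Gamma$ acts freely and cocompactly on $K$, then $M$ is a regular $\Gamma$-covering of a closed hypersurface of $\IR^{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an immersion.} Colour the vertices of $K$ with finitely many colours, so that distinct vertices at distance at most two have different colours. This defines a simplicial map $f$ from $K$ to the $k$-skeleton $B$ of a simplex, and $f$ is injective on closed stars of vertices. In the situation of (3) we instead subdivide $K$ and let $f$ be the projection onto the simplicial complex $B=K/\Gamma$. Since $n+1\ge 2k+1$, we can embed $B$ linearly into $\IR^{n+1}$.

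For every simplex $\beta$ of $B$ choose a smooth, proper, convex function $g_\beta\ge 0$ on $\IR^{n+1}$ with zero set $\beta$. For instance, write $\beta$ as an intersection of half-spaces $\{l_i\le 0\}$ and take $\sum_i\eta(l_i)$, where $\eta$ is smooth and convex and vanishes exactly on $(-\infty,0]$. Fix $\varepsilon>0$ so small that a family of sets $\{g_\beta\le 2\varepsilon\}$ has a common point only if the corresponding simplices have one.

For a simplex $\sigma$ of $K$ put $g_\sigma=g_{f(\sigma)}$, and let $U_\sigma$ be a copy of $\{g_\sigma<2\varepsilon\}$. Whenever $\sigma$ meets $\tau$, we identify the points of $U_\sigma$ and $U_\tau$ that agree in $\IR^{n+1}$.

Suppose that a point of $U_\tau$ is identified with points of $U_{\sigma_1},\dots,U_{\sigma_s}$. Then $\tau$ has a vertex $v$ with $f(v)\in f(\sigma_i)$ for all $i$. As $f$ is injective on $\tau\cup\sigma_i$, the vertex $v$ lies in every $\sigma_i$. So the identification is an equivalence relation. The quotient $U$ is a Hausdorff manifold, since the charts of disjoint simplices stay disjoint. It contains $K$ and is immersed in $\IR^{n+1}$. We give it the induced flat metric and orientation.

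\emph{Step 2: the hypersurface.} Choose a smooth function $\chi\colon(0,\infty)\to[0,\infty)$ that tends to $\infty$ at $0$, has negative derivative on $(0,\varepsilon)$, and vanishes on $[\varepsilon,\infty)$. Put
\[h=\sum_\sigma\chi\circ g_\sigma,\qquad N=\{h\ge 1\},\qquad M=\{h=1\},\]
where each summand is extended by zero outside $U_\sigma$, and $h=\infty$ on $K$.

For $y\in N$ call $\sigma$ \emph{active} if $y\in U_\sigma$ and $g_\sigma(y)\le\varepsilon$. By Step~1 the active simplices have a common vertex $v$. If $y\notin K$, convexity gives $\langle\nabla g_\sigma(y),y-v\rangle\ge g_\sigma(y)>0$ for all active $\sigma$. Hence $\langle\nabla h(y),y-v\rangle<0$. So $h$ has no critical points on $N\setminus K$, and $N$ is a smooth manifold with boundary $M$.

The compact sets $\{g_\sigma\le\varepsilon\}\subset U_\sigma$ cover $N$, and only finitely many different functions occur as restrictions of $h$ to the charts $U_\sigma$. Thus $N$ has finitely many local models. In particular, $M$ is complete and has bounded geometry. In the situation of (3) everything is lifted from $\IR^{n+1}$, which proves (3).

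\emph{Step 3: the homotopy type.} Let $V_v\subset N$ be the open set of points all of whose active simplices contain $v$. These sets cover $N$. As there are finitely many local models, there is a subordinate partition of unity $(\psi_v)$ with a uniform Lipschitz constant. The point $\rho(y)=\sum_v\psi_v(y)\,v$ lies in every simplex that is active at $y$. By convexity we have $g_\sigma\le g_\sigma(y)$ along the segment from $y$ to $\rho(y)$ for these simplices, so the segment stays in $N$. If $y\in K$, it stays in $K$. Therefore $\rho\colon N\to K$ is a homotopy inverse of the inclusion, and all maps and homotopies are Lipschitz.

The gradient flow of $h$ deforms $N\setminus K$ onto $M$. Since $K$ has codimension $n+1-k$, general position shows that $M\subset N$ is $(n-k)$-connected. In particular, $M$ is connected.

The hypersurface $M$ is coarsely dense in $N$. Two points of $M$ at distance at most $R$ in $N$ are joined by a path in $N\setminus K$. Because there are finitely many local models, we can bound the length of this path, and the values of $h$ on it, in terms of $R$. The gradient flow then moves it to a path in $M$ whose length is bounded in terms of $R$. Hence $M\subset N$ is a quasi-isometry, and (1) follows.

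\emph{Step 4: cohomology.} The pair $(N,M)$ has a bounded, bi-Lipschitz smooth triangulation. To get one, colour the charts with finitely many colours so that charts of the same colour are far apart. Then fit local triangulations together by Whitehead's method \cite[\S 10]{Mu}, one colour at a time, making a single choice for each local configuration. Only finitely many configurations occur at each stage.

Under the hypothesis of (2), the facts (F1) and (F2) give $H_\ast(N;\ell^p)=0$ and $H^\ast(N;\ell^p)=0$. By (F3) we get $H_\ast(N,M;\ell^p)=0$. The exact sequence of the pair shows that $M$ is $\ell^p$-acyclic. Now (F3) for $M$ and Theorem~\ref{thm:deRham} give $H^\ast_p(M)=0$.
\end{proof}

\section{Manifolds without zero in the spectrum}

In this section we combine the previous constructions and prove the four theorems of the introduction.

\subsection{Coverings of closed manifolds}

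\begin{proof}[Proof of Theorem~\ref{thmA}]
By Example~\ref{ex:explicit} there is a connected, free, cocompact $F_2\times F_2$-complex of dimension two that is $\ell^p$-acyclic for all $1<p<\infty$. Alternatively, apply Lemma~\ref{lem:product} and Proposition~\ref{prop:two} to $T\times T$. Subdivide this complex and apply Proposition~\ref{prop:thick} with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The group $\Gamma=(F_2)^{q+1}$ acts freely and cocompactly on the contractible complex $T^{q+1}$. By Lemma~\ref{lem:product} its Laplacians of degree at most $q$ are invertible for all $p$. So Proposition~\ref{prop:higher} gives a $(q-1)$-connected $\Gamma$-complex of dimension $q+1$ that is $\ell^p$-acyclic for all $p$. We may assume that it is simplicial.

Apply Proposition~\ref{prop:thick} with $k=q+1$. Since $n-k\ge q+1$, the manifold $M$ is $(q-1)$-connected. In particular, it is the universal covering of $M/\Gamma$.
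\end{proof}

\subsection{Quasi-isometry types}

The following lemma is a form of the quasi-isometry invariance of $\ell^2$-homology in low degrees. In this subsection $p=2$.

\begin{lem}\label{lem:qi}
Condition (2) of Theorem~\ref{thmB} is invariant under quasi-isometries of connected graphs of bounded degree.
\end{lem}

\begin{proof}
The condition says that $H_0(G_r;\ell^2)=H_1(G_r;\ell^2)=0$ for some $r$. Let $G'$ satisfy it with the constant $r'$, and let $G$ be quasi-isometric to $G'$.

Choose a quasi-isometry $\varphi$ from the vertices of $G$ to those of $G'$, and a quasi-inverse $\psi$. Extend both to controlled chain maps by sending edges to shortest paths. Let $s(v)$ be a shortest path from $v$ to $\psi\varphi(v)$. Then $\psi\varphi-1=\partial s$ on $C_0(G)$. Hence the surjectivity of $\partial\colon C_1\to C_0$ passes from $G'$ to $G$.

For an edge $e$ of $G$, the chain $(\psi\varphi-1-s\partial)e$ is that of a closed path of bounded length. Also, $\psi$ sends closed paths of length at most $r'$ to closed paths of bounded length. So for large $r$ there are controlled maps $s_1\colon C_1(G)\to C_2(G_r)$ and $\psi_2\colon C_2(G'_{r'})\to C_2(G_r)$ with
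\[\partial s_1=\psi\varphi-1-s\partial\qquad\text{and}\qquad\partial\psi_2=\psi\partial .\]
If $z$ is a square-summable cycle of $G$, write $\varphi z=\partial c$. Then $z=\partial(\psi_2c-s_1z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume (1) and triangulate $M$ as in Theorem~\ref{thm:deRham}. By (F1) the triangulation is $\ell^2$-acyclic. So its $1$-skeleton satisfies (2) with $r=3$, and Lemma~\ref{lem:qi} gives (2) for $G$.

Assume (2) and put $Y=G_r$. The map $\partial\colon C_1\to C_0$ is surjective. Hence $\Delta_0$ is invertible, and $\delta\partial$ is invertible on $Z_1^\perp$. The map $\partial\colon C_2\to Z_1$ is surjective, so $\partial\delta$ is invertible on $Z_1$. Thus $\Delta_1$ is invertible. Propositions~\ref{prop:two} and~\ref{prop:thick} now produce $M$.

If $G$ is a Cayley graph of $\Gamma$, we regard it as having one edge for each pair of a group element and a generator, and we index the discs of $G_r$ by based closed paths. Then $\Gamma$ acts freely and cocompactly on $G_r$, and both propositions respect the action.
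\end{proof}

\begin{cor}
The product of any two non-amenable, finitely generated groups is the deck group of a regular covering $M$ of a closed $4$-manifold with $H_p^\ast(M)=0$ for all $1<p<\infty$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:product} and Propositions~\ref{prop:two} and~\ref{prop:thick} to the product of two Cayley graphs.
\end{proof}

\subsection{Manifolds with trivial first homology}

The proof of Theorem~\ref{thmD} plays a spectral gap off against integrality. A tension of the same kind underlies Zung's results on the torsion homology of closed $3$-manifolds with a spectral gap \cite{Zu}.

\begin{lem}\label{lem:integral}
Let $X$ be an infinite, connected, bounded simplicial complex with $H_1(X;\IZ)=0$ and $H^1(X;\ell^2)=H^2(X;\ell^2)=0$. Then the compactly supported cohomology groups $H^j_c(X;\IZ)$ vanish for $j\le 2$.
\end{lem}

\begin{proof}
The case $j=0$ is clear. We will use twice that an integer-valued function in $\ell^2$ has finite support.

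Let $\alpha$ be a finitely supported integral $1$-cocycle. Write $\alpha=\delta\eta$ with $\eta\in\ell^2$ real. Then $\eta$ is constant modulo $\IZ$ and tends to zero at infinity. So it is integer-valued, and hence finitely supported.

Let $\omega$ be a finitely supported integral $2$-cocycle. Write $\omega=\delta\phi$ with $\phi\in\ell^2$ real. Modulo $\IZ$ the cochain $\phi$ is a cocycle. Since $H^1(X;\IR/\IZ)=0$, there is an $\IR/\IZ$-valued function $\theta$ on the vertices with $\phi\equiv\delta\theta$.

Put $u=e^{2\pi i\theta}$. Then $|\delta u|\le 2\pi|\phi|$, so $\delta u$ is a square-summable cocycle. Because $H^1(X;\ell^2)=0$, the function $u$ differs from a constant by a function in $\ell^2$. This constant has modulus one, and after adding a constant to $\theta$ we may assume that it is $1$.

Let $\eta$ be the lift of $\theta$ with values in $(-\frac12,\frac12]$. Then $|\eta|\le|u-1|/4$, so $\eta\in\ell^2$. The cochain $\phi-\delta\eta$ is integer-valued and square-summable, and hence finitely supported. Its coboundary is $\omega$.
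\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The manifold $M$ is non-compact, since otherwise the constants would be harmonic $L^2$-functions. It is orientable, since $H_1(M;\IZ)=0$. By Theorem~\ref{thm:deRham} we may apply Lemma~\ref{lem:integral} to a triangulation of $M$. Poincar\'e duality then gives $H_{4-j}(M;\IZ)\cong H^j_c(M;\IZ)=0$ for $j\le 2$. So $M$ is acyclic. If $M$ is also simply connected, it is contractible by the theorems of Hurewicz and Whitehead.
\end{proof}

\section{Final remarks and open questions}

The range of exponents in Theorems~\ref{thmA} and~\ref{thmC} is optimal. For $p=\infty$ the constants give a non-zero class in degree zero. For $p=1$ integration detects a non-zero class in the top degree.

By Theorem~\ref{thmD}, the simply connected case in dimension four comes down to the following question.

\begin{question}
Is there a contractible $4$-manifold of bounded geometry without zero in the spectrum? Is there such a metric on $\IR^4$?
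\end{question}

The complexes of Proposition~\ref{prop:higher} can be as highly connected as we like, but the construction gives no control over their homotopy groups in degrees $q$ and above.

\begin{question}
Is there a finite aspherical complex whose universal covering is $\ell^p$-acyclic for all $1<p<\infty$?
\end{question}

\end{document}
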